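\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Convergence of Moser's normal form at homoclinic points of the H\'enon-Heiles hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We find the exact region of convergence of Moser's normalizing series in a vicinity of the separatrices of a H\'enon-Heiles saddle point. Summed order by order, the series converges at a point $y$ on the inner side of the saddle if and only if the orbit labelled by the opposite point $-y$ has not yet escaped to infinity. We deduce that, at every energy slightly above $1/6$, it converges at exactly two of the four primary homoclinic points, and that the image of its region of convergence contains a horseshoe. This answers, at those energies, a question of Vieira and Ozorio de Almeida, and disproves the later expectation that for hamiltonian flows the series reaches no homoclinic point. For a two-parameter family of cubic potentials we obtain a criterion in closed form, and the series may reach none, two or all four points. A universal reweighting of the first $N$ orders represents all four with error $O(5^{-N})$.
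\end{abstract}

\maketitle

\section{INTRODUCTION}\label{s1}

Normal forms of hamiltonian systems usually diverge. The main exception is the vicinity of an unstable point, where Moser proved convergence for area-preserving maps~\cite{M56} and for flows with two degrees of freedom~\cite{M58}; a canonical version is given in~\cite{Gi}. These theorems are local. The series describe chaotic motion by themselves only if they converge far enough for the stable and unstable manifolds to meet. For entire maps with entire inverse they do~\cite{SOD}.

For flows the matter has remained open. Vieira and Ozorio de Almeida~\cite{VO} computed Moser's normal form (MNF) at a saddle of the H\'enon-Heiles hamiltonian, slightly above the escape energy. They found four primary homoclinic orbits for each small unstable periodic orbit, and numerical evidence of convergence far from the saddle. They left open whether the convergence extends to the first intersection of the stable and unstable cylinders. In~\cite{OV} they argued for an extension by transporting the normalizing transformation with the flow.

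Efthymiopoulos, Contopoulos and Katsanikas~\cite{ECK} observed that this argument continues the transformation analytically but does not make its series converge, since the flow is not entire. Their computations indicated that, in the hamiltonian case, the region of convergence is finite and contains no homoclinic intersection. They therefore reached such intersections by composing several series, a method since applied to galactic dynamics~\cite{HEC}. We know of no proof for either view.

Here we decide the question in the setting of~\cite{VO}. Section~\ref{s2} introduces the MNF for a two-parameter family containing the H\'enon-Heiles hamiltonian. In section~\ref{s3} we determine its region of convergence near the separatrices. The boundary is fixed by the orbits which escape on the \emph{other} side of the saddle. At the saddle energy this boundary falls exactly on the turning point of the separatrix loop, so the question is decided at second order in the amplitude of the periodic orbit. Section~\ref{s4} gives the second order terms in closed form.

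The results are collected in section~\ref{s5}. In particular, for the H\'enon-Heiles hamiltonian the series converges at two of the four primary homoclinic points and diverges at the other two. Section~\ref{s6} summarizes the work and states its limits.

\section{MOSER'S NORMAL FORM FOR THE H\'ENON-HEILES FAMILY}\label{s2}

We consider
\begin{equation}
H=\tfrac12(p_x^2+p_z^2)+\tfrac12\omega^2x^2-\tfrac12z^2+\kappa x^2z-\tfrac13z^3,
\qquad \omega>0,\quad \kappa>\tfrac1{48},\label{H}
\end{equation}
whose equations of motion are
\begin{equation}
\ddot x=-(\omega^2+2\kappa z)\,x,\qquad \ddot z=z+z^2-\kappa x^2 .\label{eom}
\end{equation}
The H\'enon-Heiles potential $\frac12(q_1^2+q_2^2)+q_1^2q_2-\frac13q_2^3$ is the case $\omega^2=3$, $\kappa=1$, with $x=q_1$, $z=q_2-1$ and energy $E=H+\frac16$. We abbreviate
\begin{equation}
k=2\omega,\qquad K=1+k^2,\qquad \mu=\sqrt{12\kappa-\tfrac14}\;.
\end{equation}

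Let $y=(\xi,\eta,u,s)$, and let $\Phi_1$ be the linear map
\begin{equation}
x=\tfrac12(\xi+\eta),\quad p_x=\tfrac{i\omega}2(\xi-\eta),\quad z=-6(u+s),\quad p_z=-6(u-s).\label{lin}
\end{equation}
By Moser's theorem~\cite{M58} there is a transformation, convergent near the origin,
\begin{equation}
(x,p_x,z,p_z)=\Phi(y)=\sum_{n\ge1}\Phi_n(y),\label{series}
\end{equation}
with $\Phi_n$ homogeneous of degree $n$, which turns the flow into
\begin{equation}
\dot\xi=i\Omega\xi,\qquad\dot\eta=-i\Omega\eta,\qquad\dot u=\Lambda u,\qquad\dot s=-\Lambda s .\label{nf}
\end{equation}
Here $\Omega=\omega+\cdots$ and $\Lambda=1+\cdots$ are analytic functions of $\xi\eta$ and $us$.

As in~\cite{VO}, we make $\Phi$ unique by setting the resonant coefficients to zero. That is, the $u$-component of $\Phi_1^{-1}\Phi$ contains no monomial $u(\xi\eta)^a(us)^b$ with $a+b\geq1$, and likewise for the other components. Our variables are constant multiples of those of~\cite{VO}, so the partial sums of (\ref{series}) are the truncations used there. \emph{Convergence} will mean convergence of these partial sums. Other normalizations and other ways of summing are discussed below.

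Uniqueness implies three symmetries. First, $\Phi$ is real at the \emph{real points}, those with $\eta=\bar\xi$ and $u,s$ real. Second, changing the sign of $(\xi,\eta)$ changes the sign of $(x,p_x)$. Third, the exchange $(\xi,\eta,u,s)\mapsto(\eta,\xi,s,u)$ changes the sign of $(p_x,p_z)$.

The real points with $\xi=\rho e^{i\theta}$ and $u=s=0$ form a hyperbolic periodic orbit $\tau_\rho$ of energy $H=\frac12\omega^2\rho^2+O(\rho^4)$. Its unstable cylinder is $s=0$ and its stable cylinder is $u=0$. By the third symmetry it suffices to work near the $u$-axis.

On that axis $x=p_x=0$, and $\ddot z=z+z^2$ gives
\begin{equation}
z=z_0=-\frac{6u}{(1+u)^2},\qquad p_z=u\,\frac{dz_0}{du}.\label{axis}
\end{equation}
The \emph{inner branch} $u=e^t$ is the separatrix loop $z_0=-\frac32\cosh^{-2}(t/2)$, which turns at $u=1$. The \emph{outer branch} $u=-e^t$ is $z_0=\frac32\sinh^{-2}(t/2)$, which reaches infinity at $u=-1$.

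We shall use the continuation argument of~\cite{SOD,OV}. Let $\mathcal K$ be a compact subset of the slit plane $\mathbb C\setminus(-\infty,-1]$, which we may take to be star-shaped about $0$. Write $\phi_H^t$ and $\phi_N^t$ for the flows of (\ref{H}) and (\ref{nf}). The solution (\ref{axis}) is finite on $\mathcal K$. Hence, for one large real $t$, the map $\phi_H^t\circ\Phi\circ\phi_N^{-t}$ is defined for $u$ near $\mathcal K$ and $(\xi,\eta,s)$ in a small polydisc. It agrees with $\Phi$ near the origin. It therefore continues $\Phi$ as a holomorphic, locally invertible conjugacy with the same symmetries.

\section{THE REGION OF CONVERGENCE}\label{s3}

We first show that the singularity at $u=-1$ persists off the axis. Such movable singularities, with their complex exponents, were studied in~\cite{CTW}, and blow-up for open sets of data in~\cite{GH}. We need holomorphic dependence on the orbit in a whole sector of complex time, so we give a direct derivation.

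Label the orbits near the outer branch by small $m\in\mathbb C^3$:
\begin{equation}
y(t,m)=(m_1e^{i\Omega t},\,m_2e^{-i\Omega t},\,-e^{\Lambda t},\,m_3e^{-\Lambda t}).\label{label}
\end{equation}
Along $\Phi(y(t,m))$ substitute
\[
z=6/w^2,\qquad p_z=12v/w^3,\qquad x=X_1/w^2,\qquad p_x=X_2/w^3 .
\]
Then $\dot w=-v$. Fix a small $w_1>0$ and put $w=w_1e^{-\ell}$. Equations (\ref{eom}) become
\begin{equation}
\begin{aligned}
dv/d\ell&=\left[3(1-v^2)+\tfrac12w^2-\tfrac{\kappa}{12}X_1^2\right]/v,\\
dX_1/d\ell&=-2X_1+X_2/v,\\
dX_2/d\ell&=-3X_2-(12\kappa+\omega^2w^2)X_1/v .
\end{aligned}\label{blow}
\end{equation}
For $U=(v-1,X_1,X_2)$ this reads $dU/d\ell=\mathcal AU+\mathcal N$, with $\mathcal N=O(|U|^2+|w|^2)$. The eigenvalues of $\mathcal A$ are $-6$ and $-\frac52\pm i\mu$.

On the outer branch $X_1=X_2=0$ and $v^2=1+w^2/4$. So, for small $m$, the orbit reaches $w=w_1$ at a time $t_1(m)$ which is holomorphic in $m$, and there $|U(0)|\le w_1^2$. On the half-strip $\Re\ell>-1$, $|\Im\ell|<\pi$ consider
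\[
U(\ell)=e^{\ell\mathcal A}U(0)+\int_0^\ell e^{(\ell-\ell')\mathcal A}\,\mathcal N\,d\ell' ,
\]
integrated along a segment. Since $\|e^{\ell\mathcal A}\|=O(e^{-5\Re\ell/2})$ and $\frac52>2$, the integral operator is bounded in the norm $\sup|U|/|w|^2$, independently of $w_1$. On a ball of large fixed radius in this norm, $\mathcal N$ has Lipschitz constant $O(w_1^2)$. For small $w_1$ the right side is thus a contraction of that ball. Its fixed point is holomorphic in $(\ell,m)$ and satisfies $U=O(w^2)$ uniformly.

The time is $t=T(m)-r$, where
\[
T(m)=t_1(m)+\int_0^{w_1}\frac{dw}{v},\qquad r=\int_0^w\frac{dw}{v}=w\,[1+O(w^2)].
\]
The escape time $T$ is holomorphic, real for real orbits, and $T(0)=0$. The map $\ell\mapsto-\ln(r/w_1)$ differs from the identity by $O(w_1^2)$, so by Rouch\'e's theorem it can be inverted on the half-strip $\Re\ell>-\frac12$, $|\Im\ell|<2\pi/3$. Thus the solution is holomorphic in $(r,m)$, and uniformly in $m$,
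\begin{equation}
z=\frac6{r^2}+O(1)\qquad\text{for}\quad 0<|r|<\tfrac32w_1,\quad|\arg r|<\tfrac{2\pi}3 .\label{sector}
\end{equation}

Now return to the variables $y$, writing $u=-e^\nu$ near $u=-1$. Formula (\ref{label}) is a holomorphic change of coordinates near $(0,0,-1,0)$, and on the axis $r=-\nu$. By the implicit function theorem,
\begin{equation}
r=[F(\xi,\eta,s)-\nu]\,g(y),\label{Fdef}
\end{equation}
with $F$ and $g$ holomorphic, $F(0)=0$, and $g=1$ on the axis. The function $F$ is real at real points and even in $(\xi,\eta)$. The orbits reach infinity on the \emph{escape surface} $u=-e^F$.

Choose a small $d>0$. Then choose a polydisc $\Pi$ for $(\xi,\eta,s)$ on which $|F|<d/10$, and such that $|\arg g|<\pi/15$ for $|\nu|<2d$. After shrinking $\Pi$, section~\ref{s2} and (\ref{sector}) respectively define $\Phi$ on the following sets over $\Pi$:
\begin{equation}
\begin{aligned}
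\mathcal G_1&=\{|u|<e^{d/10}\}\setminus\{u=-e^\nu:\ |\nu|\le d\},\\
\mathcal G_2&=\{u=-e^\nu:\ |\nu|<2d,\ \nu\ne F,\ |\arg(F-\nu)|<3\pi/5\}.
\end{aligned}
\end{equation}
Because $\pi/2+2\arcsin\frac1{10}<3\pi/5$, their intersection is the connected set $\Pi\times\{d<|\nu|<2d,\ \Re\nu<d/10\}$. The two definitions agree near the real outer branch, where they continue the same solutions. Hence $\Phi$ is holomorphic on $\mathcal G_1\cup\mathcal G_2$.

We can now locate the boundary of convergence. The series (\ref{series}) is the Taylor series of $\lambda\mapsto\Phi(\lambda y)$, evaluated at $\lambda=1$. Let $y$ be real, with $u>0$ and $|\xi|,|s|<\delta$ for a small $\delta$. If $u\le\frac12$, this function is holomorphic for $|\lambda|\le\frac32$ by section~\ref{s2}, and the series converges.

If $u>\frac12$, set $\lambda=-e^\nu/u$. At the point $\lambda y$, the quantity $\nu-F$ equals
\begin{equation}
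h(\nu)=\nu-F\!\left(-e^\nu\xi/u,\,-e^\nu\bar\xi/u,\,-e^\nu s/u\right).\label{h}
\end{equation}
On $|\nu|\le3d$ we have $h=\nu+O(\delta)$. So $h$ has a single zero $\nu_*=O(\delta)$, which is real, and $h=(\nu-\nu_*)[1+O(\delta)]$ for $|\nu|\le2d$. It follows that $\lambda y\in\mathcal G_1\cup\mathcal G_2$ whenever $|\lambda|<R$, where $R=e^{\nu_*}/u$. By (\ref{sector}), $z$ grows like $(\lambda+R)^{-2}$ as $\lambda\downarrow-R$. The radius of convergence is therefore exactly $R$:
\begin{equation}
\limsup_{n\to\infty}|\Phi_n(y)|^{1/n}=u\,e^{-\nu_*}.\label{root}
\end{equation}
When $R=1$ the terms are unbounded, since bounded terms would only allow the growth $(1-|\lambda|)^{-1}$. So the series converges precisely when $\ln u<\nu_*$.

For $|\ln u|\le2d$ this condition is $h(\ln u)<0$. For $|\ln u|>2d$ it depends only on the sign of $\ln u$. When it holds, a closed disc $\{\lambda y:|\lambda|\le\lambda_0\}$ with $\lambda_0>1$ lies in the domain of $\Phi$. So do the neighbouring discs, and Cauchy's estimates give uniform convergence near $y$. We have proved the following.

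\begin{theorem}\label{T1}
There is $\delta>0$ such that, at a real point with $|\xi|,|s|<\delta$ and $u>0$, the series (\ref{series}) converges if and only if
\begin{equation}
\ln u<F(-\xi,-\bar\xi,-s),\label{crit}
\end{equation}
that is, if and only if $-y$ comes before the escape surface on its orbit. The convergence is then uniform near $y$, and the sum is $\Phi(y)$.
\end{theorem}

Negative $u$ is covered by $\Phi_n(-y)=(-1)^n\Phi_n(y)$, and the vicinity of the $s$-axis by the third symmetry.

The criterion does not depend on our conventions. For $s=0$ one may instead expand about the periodic orbit, in powers of $u$ at fixed $\rho$ and $\theta$, in the manner of~\cite{ECK}. The disc $|u|<e^F$ lies in $\mathcal G_1\cup\mathcal G_2$ and has the singular point $-e^F$ on its boundary. Since $F$ is even in $(\xi,\eta)$, this expansion obeys the same criterion.

Moreover, any other real convergent normalization, such as a canonical one, is $\Phi\circ\Xi$ up to a constant rescaling. Here $\Xi$ multiplies each coordinate by a function of $\xi\eta$ and $us$ equal to $1$ at the origin. The proof of theorem~\ref{T1} applies to it, and $\Xi(-y)=-\Xi(y)$. Near the separatrices it therefore converges at the same points of phase space.

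\section{SECOND ORDER RELATIONS}\label{s4}

We must compare two values of $\ln|u|$ on the unstable cylinder of $\tau_\rho$. One is $F$, on the outer side. The other is the value $J$ at which the inner side crosses the Poincar\'e section $p_z=0$ near $z=-\frac32$. Since $\ddot z_0=\frac34\neq0$ at the turning point, $J(\xi,\eta)$ is holomorphic. It is also even, and it vanishes at the origin. We compute the terms of order $\rho^2$ in $F$ and $J$ together.

Take the orbit $\xi=\rho e^{i(\theta+\Omega t)}$, $u=\pm e^{\Lambda t}$, $s=0$, and expand its image at fixed $t$:
\[
x=\rho x_1(t)+O(\rho^3),\qquad z=z_0(t)+\rho^2\zeta(t)+O(\rho^4).
\]
In the rest of this section $u$ stands for $\pm e^t$. With $Q=\omega^2+2\kappa z_0$, $P=x_1^2$ and $\mathcal L=d^2/dt^2-1-2z_0$, we have
\begin{equation}
\ddot x_1+Qx_1=0,\qquad \mathcal L\zeta=-\kappa P .\label{var}
\end{equation}
As $t\to-\infty$, the first equation gives
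\begin{equation}
x_1=\Re\left\{e^{i(\theta+\omega t)}\left[1+\frac{12\kappa u}{1+ik}+O(u^2)\right]\right\}.\label{jost}
\end{equation}
Let $T_2\rho^2+O(\rho^4)$ be the time of crossing (inner branch) or of escape (outer branch). Then $T_2$ is also the coefficient of $\rho^2$ in $J$ or $F$, respectively, at $\xi=\rho e^{i\theta}$.

\subsection{Reduction to a quadrature}

From $\dot z_0^2=z_0^2+\frac23z_0^3$ we obtain
\[
\mathcal L(1/z_0)=-\tfrac53,\quad\mathcal L1=-1-2z_0,\quad\mathcal Lz_0=-z_0^2,\quad\mathcal L(t\dot z_0)=2z_0+2z_0^2 .
\]
So $\mathcal L$ annihilates $\dot z_0$ and
\begin{equation}
\varphi=\frac3{z_0}-5-10z_0-5t\dot z_0 .\label{phi}
\end{equation}
As $t\to-\infty$, $\varphi=-1/(2u)-6+O(|tu|)$. Writing $W(\varphi,\zeta)=\varphi\dot\zeta-\dot\varphi\zeta$, this gives $W(\varphi,\dot z_0)=6$.

On both branches,
\begin{equation}
\lim_{t\uparrow0}W(\varphi,\zeta)=-6T_2 .\label{W0}
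\end{equation}
On the inner one this follows from $\dot\varphi(0)=0$ and the crossing condition $\ddot z_0(0)T_2+\dot\zeta(0)=0$. On the outer one, (\ref{sector}) holds uniformly for small complex $\rho$. Cauchy's estimates then show that $\zeta+T_2\dot z_0$ is $O(1)$, with derivative $O(1/|t|)$. Also $\varphi$ is an even meromorphic solution of an equation with exponents $-3$ and $4$ at $t=0$, so $\varphi=O(t^4)$. This proves (\ref{W0}).

Up to $o(1)$ as $t\to-\infty$, each function below is a finite combination of terms $t^je^{(n+il\omega)t}$, with $j,n,l$ integers. We write $\langle\,\cdot\,\rangle$ for the constant term of this combination. By (\ref{phi}),
\[
W(\varphi,\zeta)=-\frac{\zeta+\dot\zeta}{2u}-6\dot\zeta+o(1).
\]
Here $\langle\dot\zeta\rangle=0$, because $\zeta$ stays bounded. Next, $\zeta+\dot\zeta$ is the coefficient of $\rho^2$ in $z+p_z$, which by (\ref{lin}) is a multiple of the $u$-component of $\Phi_1^{-1}\Phi$. A constant multiple of $e^t$ in it could only come from the monomial $\xi\eta u$, which the normalization excludes. Hence $\langle W(\varphi,\zeta)\rangle=0$. Integrating $\dot W=-\kappa\varphi P$, we get
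\begin{equation}
T_2=\frac\kappa6\left\langle\int_t^0\varphi P\,dt'\right\rangle .\label{T2a}
\end{equation}

Most of this integral is exact. The square $P$ is annihilated by $\mathcal M=d^3/dt^3+4Q\,d/dt+2\dot Q$. So, for any function $f$,
\begin{equation}
P\,\mathcal Mf=\dot B,\qquad B=P\ddot f-\dot P\dot f+(\ddot P+4QP)f .\label{B}
\end{equation}
The function $f_0=u^{-1}-u$ satisfies $\ddot f_0=f_0$, $\dot f_0=2+6/z_0$ and $f_0\dot z_0=-6-4z_0$. Therefore
\[
\mathcal Mf_0=K(2+6/z_0)+24\kappa,\qquad\mathcal Mt=k^2+8\kappa z_0+4\kappa t\dot z_0 ,
\]
and comparison with (\ref{phi}) yields
\begin{equation}
\varphi=C+\mathcal Mf,\qquad f=\frac{f_0}{2K}-\frac{5t}{4\kappa},\qquad C=\frac{5k^2}{4\kappa}-6-\frac{12\kappa}K .\label{C}
\end{equation}

By (\ref{jost}), the nonoscillating parts of $P$ and $\ddot P+4QP$ are $\frac12+12\kappa u/K+O(u^2)$ and $2\omega^2-12\kappa u+O(u^2)$. Thus $\langle B\rangle=12\kappa/K^2-6\kappa/K$, and (\ref{T2a}) becomes
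\begin{equation}
T_2=\frac\kappa6\left[c+B(0^-)+C\,D\right],\qquad c=\frac{6\kappa(k^2-1)}{K^2},\qquad D=\left\langle\int_t^0x_1^2\,dt'\right\rangle .\label{T2}
\end{equation}

To evaluate $D$ we use the time delay identity of scattering theory~\cite{Sm}. Embed $x_1$ in a family of real solutions depending on $\omega$, whose leading behaviour at $t=0$ does not depend on $\omega$. Then $V=\dot x_1\partial_\omega x_1-x_1\partial_\omega\dot x_1$ vanishes at $t=0$ and satisfies $\dot V=2\omega x_1^2$. If $x_1\sim A\cos(\omega t+\theta)$ as $t\to-\infty$, then $\langle V\rangle=A^2\omega\,\partial_\omega\theta$. Hence $D=-A^2\partial_k\theta$, or
\begin{equation}
D=\Im(\bar b\,\partial_kb)\qquad\text{when}\quad x_1\sim\Re\left(b\,e^{ik|t|/2}\right).\label{delay}
\end{equation}
At the given value of $k$ we have $b=e^{-i\theta}$.

The solutions are hypergeometric. We put $S=\sinh(|t|/2)$ and use the connection formula~\cite{DLMF}, valid as $X\to+\infty$ when $p-q$ is not an integer:
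\begin{equation}
{}_2F_1(p,q;l;-X)\sim\frac{\Gamma(l)\Gamma(p-q)}{\Gamma(p)\Gamma(l-q)}X^{-q}+(p\leftrightarrow q).\label{conn}
\end{equation}
As usual, $\psi=\Gamma'/\Gamma$.

\subsection{The inner branch and the homoclinic points}

Here $4Q=k^2-12\kappa/\cosh^2(t/2)$. For $t\le0$ the even and odd solutions are
\[
(1+S^2)^{\frac14+\frac{i\mu}2}\,S^{2j-\frac12}\;{}_2F_1\!\left(j+\tfrac i2(\mu+k),\,j+\tfrac i2(\mu-k);\,2j;\,-S^2\right),
\]
with $j=\frac14$ and $j=\frac34$ respectively. We also denote these two cases by the subscripts $e$ and $o$. Their data at $t=0$ are real and independent of $k$. By (\ref{conn}) they behave like $2\Gamma(2j)\Re(\gamma_je^{ik|t|/2})$, where
\begin{equation}
\gamma_j=\frac{2^{-ik}\,\Gamma(ik)}{\Gamma\!\left(j+\frac i2(k+\mu)\right)\Gamma\!\left(j+\frac i2(k-\mu)\right)} .
\end{equation}
So $x_1$ is even or odd when $\theta$ equals $\theta_j=-\arg\gamma_j$ modulo $\pi$. The reflection formula for $\Gamma$ gives
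\begin{equation}
\gamma_e\bar\gamma_o=\frac{|\Gamma(ik)|^2}{2\pi^2}\,(\cosh\pi\mu+i\sinh\pi k),\qquad\text{so}\quad\cos(\theta_e-\theta_o)\ne0 .\label{cos}
\end{equation}

This yields the four homoclinic orbits, by the known mechanism of~\cite{Le,MHO,GR}. We recall it because we need their phases. On the section, within an energy surface, $(x,p_x)$ are coordinates. Write $x_1=A_ex_e+A_ox_o$, where $x_e$ and $x_o$ are the solutions (\ref{jost}) with phases $\theta_e$ and $\theta_o$. Up to the scale of each axis, the trace of the unstable cylinder is $O(\rho^2)$-close in $C^1$ to the ellipse
\[
A_e^2+A_o^2+2A_eA_o\cos(\theta_e-\theta_o)=1 .
\]
By the symmetries, the trace of the stable cylinder is its mirror image in either axis. By (\ref{cos}) the two traces meet transversally in exactly four points, which lie on the axes. These are the \emph{primary homoclinic points}. Two are even, with $p_x=0$, and two are odd, with $x=0$. Their phases are $\theta_j+O(\rho^2)$ modulo $\pi$.

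For $\theta=\theta_j$ the function $P$ is even and $f$ is odd, so $B(0)=0$. Equations (\ref{T2}) and (\ref{delay}) now place the homoclinic points at
\begin{equation}
\ln u=a_j\rho^2+O(\rho^4),\qquad a_j=\frac\kappa6\,(c+C\,D_j),\label{aj}
\end{equation}
where
\begin{equation}
D_j=\Re\left[\psi(ik)-\tfrac12\psi\!\left(j+\tfrac i2(k+\mu)\right)-\tfrac12\psi\!\left(j+\tfrac i2(k-\mu)\right)\right]-\ln2 .\label{Dj}
\end{equation}

\subsection{The outer branch and the escape surface}

Here $4Q=k^2+12\kappa/S^2$, and one solution is
\[
S^{\frac12+i\mu}\;{}_2F_1\!\left(\tfrac14+\tfrac i2(\mu+k),\,\tfrac14+\tfrac i2(\mu-k);\,1+i\mu;\,-S^2\right).
\]
Its $k$-derivative is $O(|t|^{5/2})$, so the hypothesis $V(0)=0$ behind (\ref{delay}) holds. By (\ref{conn}) and the duplication formula, a $k$-independent multiple $Y$ of this solution behaves like $\alpha e^{ik|t|/2}+\beta e^{-ik|t|/2}$, with
\[
\alpha=\frac{\Gamma(ik)}{\Gamma(\frac12+i\mu+ik)},\qquad\beta=\frac{\Gamma(-ik)}{\Gamma(\frac12+i\mu-ik)} .
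\]
Define
\begin{equation}
\sigma=\frac{\bar\beta}{\bar\alpha},\qquad\Psi_\pm=\psi(ik)-\psi\!\left(\tfrac12+i(k\pm\mu)\right),\qquad\text{so that}\quad|\sigma|^2=\frac{\cosh\pi(k-\mu)}{\cosh\pi(k+\mu)}<1 .\label{sigma}
\end{equation}

Write $x_1=\Re(LY)$ with $L$ constant, and put $b_+=L\alpha$. Then $b=b_++\sigma\bar b_+$ and $\partial_kb=i\Psi_+b_++i\Psi_-\sigma\bar b_+$. For $b=e^{-i\theta}$ the first relation gives
\[
\bar b\,b_+=\frac{1-\sigma e^{2i\theta}}{1-|\sigma|^2},
\]
and (\ref{delay}) gives
\begin{equation}
D(\theta)=\frac{\Re\left[(1-\sigma e^{2i\theta})\Psi_++(\sigma e^{2i\theta}-|\sigma|^2)\Psi_-\right]}{1-|\sigma|^2}.\label{Dout}
\end{equation}

It remains to find $B(0^-)$. With $r=-t\downarrow0$ we have $x_1=\Re(A_0r^{1/2+i\mu})+O(r^{5/2})$ for some constant $A_0$, and
\[
f=Gr+O(r^3),\qquad G=\frac5{4\kappa}-\frac1K .
\]
Since $\ddot P+4QP=2\dot x_1^2+2Qx_1^2$ and $12\kappa=\mu^2+\frac14$, (\ref{B}) gives
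\[
B(0^-)=2G\lim_{r\downarrow0}\left[r\left(\frac{dx_1}{dr}-\frac{x_1}{2r}\right)^2+\frac{\mu^2x_1^2}r\right]=2G\mu^2|A_0|^2 .
\]
The Wronskian of $LY$ with its conjugate is constant. Evaluating it at both ends gives $\mu|A_0|^2=\omega|b_+|^2(1-|\sigma|^2)$. Inserting these values in (\ref{T2}), we find
\begin{equation}
\begin{gathered}
F(\rho e^{i\theta},\rho e^{-i\theta},0)=a(\theta)\rho^2+O(\rho^4),\\
a(\theta)=\frac\kappa6\left[c+C\,D(\theta)+Gk\mu\,\frac{|1-\sigma e^{2i\theta}|^2}{1-|\sigma|^2}\right].
\end{gathered}\label{aout}
\end{equation}

\section{RESULTS}\label{s5}

\subsection{Which homoclinic orbits are reached}

A point of a homoclinic orbit of $\tau_\rho$ has two labels $y$, one on each cylinder. We say that the MNF \emph{reaches} the orbit if (\ref{series}) converges at both labels of one of its points. From (\ref{aj}) and (\ref{aout}) we form the two explicit numbers
\begin{equation}
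\Delta_e=a(\theta_e)-a_e,\qquad\Delta_o=a(\theta_o)-a_o .\label{Delta}
\end{equation}

Along a primary homoclinic orbit of type $j$, measure time from the section. The quantity $\ln u-F$ increases at the rate $1+O(\rho^2)$, and it equals $-\Delta_j\rho^2+O(\rho^4)$ at $t=0$. By theorem~\ref{T1}, the series at the unstable label converges exactly for $t<t_j$, where $t_j=\Delta_j\rho^2+O(\rho^4)$. By the symmetries, the series at the stable label converges exactly for $t>-t_j$. The two ranges overlap if $\Delta_j>0$ and leave a gap if $\Delta_j<0$. At the homoclinic point, (\ref{h}) gives $\nu_*=a(\theta_j)\rho^2+O(\rho^4)$, which fixes the rate (\ref{root}).

No other homoclinic orbit is reached when $\rho$ is small. Indeed, orbits on the outer halves of the cylinders escape. On the inner halves, convergence requires $u,s\le1+O(\rho^2)$. A sequence of points convergent at both labels, with $\rho\to0$, thus has a subsequential limit $\Phi(0,0,u,0)=\Phi(0,0,0,s)$ with $0\le u,s\le1$. By (\ref{axis}), $p_z\le0$ on the left and $p_z\ge0$ on the right, so $u=s=0$ or $u=s=1$. The first case is impossible because $\Phi$ is injective near the origin. In the second, the orbits cross the section at a common point of the two traces found in section~\ref{s4}, so they are primary.

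Finally, suppose that a primary orbit is reached. The real points of convergence given by theorem~\ref{T1} and its mirror image, together with a neighbourhood of the origin, form an open set. Its image is open, since $\Phi$ is locally invertible there. This image contains $\tau_\rho$ and the whole homoclinic orbit. By the Smale-Birkhoff theorem~\cite{KH}, every neighbourhood of the union of a hyperbolic periodic orbit and a transverse homoclinic orbit contains a suspended horseshoe. We have proved the following.

\begin{theorem}\label{T2thm}
Let $\omega>0$ and $\kappa>1/48$, and suppose that $\Delta_e\Delta_o\ne0$. For all sufficiently small $\rho>0$, the homoclinic orbits of $\tau_\rho$ reached by the MNF are exactly the primary ones whose type $j$ has $\Delta_j>0$. At either label $y$ of a primary homoclinic point of type $j$,
\begin{equation}
\limsup_{n\to\infty}|\Phi_n(y)|^{1/n}=\exp\left[-\Delta_j\rho^2+O(\rho^4)\right].\label{rate}
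\end{equation}
If some $\Delta_j>0$, the image of the region of convergence contains a horseshoe at the energy of $\tau_\rho$.
\end{theorem}

\subsection{The H\'enon-Heiles hamiltonian}

For $\omega^2=3$ and $\kappa=1$ the constants are
\[
k=2\sqrt3,\quad\mu=\tfrac12\sqrt{47},\quad k\mu=\sqrt{141},\quad c=\tfrac{66}{169},\quad C=\tfrac{105}{13},\quad G=\tfrac{61}{52}.
\]
The required values of $\psi$ can be bounded by hand. For $\Re w\ge0$ and $\Im w\neq0$, the Euler-Maclaurin formula gives
\[
\psi(w)=\ln w-\frac1{2w}-\frac1{12w^2}+\int_0^\infty\frac{B_3(t-\lfloor t\rfloor)}{(t+w)^4}\,dt .
\]
The Bernoulli polynomial satisfies $|B_3|\le\sqrt3/36$ on $[0,1]$. So the remainder is at most $0.038\,|\Im w|^{-3}$, which is below $10^{-3}$ when $\Im w>3.4$.

For the small imaginary part $\epsilon=(k-\mu)/2$, where $\epsilon^2\approx0.000329$, we use
\[
\Re\psi(j+i\epsilon)=\psi(j)+\sum_{n\ge0}\frac{\epsilon^2}{(n+j)\left[(n+j)^2+\epsilon^2\right]} .
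\]
The terms with $n\ge1$ total less than $3\times10^{-4}$. Also $\psi(\frac14)$ and $\psi(\frac34)$ equal $-\gamma-3\ln2\mp\pi/2$, with $\gamma$ Euler's constant. These formulas give table~\ref{tab}.

\begin{table}[h]
\begin{tabular}{|c|r|}\hline
$w$ & $\Re\psi(w)$\\ \hline
$ik$ & $1.249$\\
$\frac12+i(k+\mu)$ & $1.929$\\
$\frac14+\frac i2(k+\mu)$ & $1.236$\\
$\frac34+\frac i2(k+\mu)$ & $1.236$\\
$\frac14+\frac i2(k-\mu)$ & $-4.206$\\
$\frac34+\frac i2(k-\mu)$ & $-1.085$\\ \hline
\end{tabular}
\caption{Values for the H\'enon-Heiles hamiltonian, each with error below $0.002$.}\label{tab}
\end{table}

It follows that $D_o=0.480$, $D_e=2.041$ and $\Re\Psi_+=-0.680$, each within $0.005$. From (\ref{sigma}), $|\sigma|<3\times10^{-5}$. Also $|\Psi_\pm|<5$, by the first formula above and the bound $|\psi(\frac12+2i\epsilon)|\le|\psi(\frac12)|+\pi^2\epsilon<2.2$. Replacing $\sigma$ by zero in (\ref{aout}) therefore changes $a(\theta)$ by less than $10^{-3}$. Within $0.01$, and for every $\theta$,
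\begin{equation}
a_o=0.711,\qquad a(\theta)=1.471,\qquad a_e=2.813 .\label{numbers}
\end{equation}
The boundary of convergence thus passes between the odd and the even homoclinic points, with
\[
0.7<\Delta_o<0.8,\qquad-1.4<\Delta_e<-1.3 .
\]
Since $E-\frac16=\frac32\rho^2+O(\rho^4)$, theorem~\ref{T2thm} gives our main result.

\begin{theorem}\label{T3}
There is $E_0>1/6$ such that the following holds for the H\'enon-Heiles hamiltonian at every energy $1/6<E<E_0$. Moser's series at a saddle point converges at the two odd primary homoclinic points of the unstable periodic orbit, and diverges at the two even ones. It reaches the two odd homoclinic orbits and no others. The image of its region of convergence contains a horseshoe, and hence infinitely many periodic orbits and an invariant set of positive topological entropy.
\end{theorem}

Both the convergence and the divergence are extremely slow. At the energy tabulated in~\cite{VO}, $E-\frac16\approx1.17\times10^{-5}$, the leading term of (\ref{rate}) corresponds to about $10^5$ orders for each factor $e$. Truncations at order 16 or 50 cannot distinguish the two behaviours.

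One may also ask for absolute convergence, monomial by monomial. This does depend on the normalization. With ours it fails at all four points: they have $u>1$ by (\ref{numbers}), while the pure powers of $u$ sum to (\ref{axis}), whose radius is $1$. Consider instead the normalization
\[
\Phi\left(\xi,\,\eta,\,ue^{1.47\xi\eta},\,se^{1.47\xi\eta}\right).
\]
It subtracts $1.47\,\xi\eta$ from $F$ and $J$. By (\ref{numbers}), the new $F$ satisfies $|F|<0.1\rho^2$ for $s=0$ and all complex $|\xi|,|\eta|\le\rho$, while the odd points have $\ln u<-0.7\rho^2$. The closed polydisc through each odd point then lies in the domain of holomorphy. So this normalization converges absolutely at the two odd points.

\subsection{Other parameters}

The number two is not universal. Put $k=q\mu$ with $q\ne1$ fixed, and let $\mu\to\infty$. Then $\sigma\to0$ and $\Psi_\pm$ stay bounded. Stirling's formula gives
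\[
\begin{gathered}
C\to15q^2-6-q^{-2},\qquad Gk\mu\to15q-q^{-1},\\
\Re\Psi_+\to\ln\frac q{q+1},\qquad D_j\to\ln\frac q{\sqrt{|q^2-1|}} .
\end{gathered}
\]
For both types $j$, therefore,
\begin{equation}
\frac{6\Delta_j}\kappa\to15q-\frac1q-\frac12\left(15q^2-6-\frac1{q^2}\right)\ln\left|\frac{q+1}{q-1}\right| .
\end{equation}
At $q=\frac12$ the limit is $\frac{11}2+\frac{25}8\ln3>0$. At $q=2$ it is $\frac{59}2-\frac{215}8\ln3$, which is negative because $\ln3>1.098$. The $\Delta_j$ are continuous in $(\omega,\kappa)$. Hence \emph{there are three nonempty open sets of parameters on which, for small $\rho$, the MNF reaches respectively none, exactly two and all four of the primary homoclinic orbits.}

\subsection{Fast summation}

Knowing where the singularity lies, we can remove both the divergence and the slowness without computing new coefficients. We use the classical method of conformal mapping (see e.g.~\cite{CD}). The function $\lambda(w)=4w/(1-w)^2$ maps the unit disc onto $\mathbb C\setminus(-\infty,-1]$, and it equals $1$ at $w_0=3-2\sqrt2$.

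For small $\delta'>0$, the products $\lambda(w)u$ with $|w|\le0.9$ and $0\le u\le1+\delta'$ form a compact subset of the slit plane. By section~\ref{s2}, after decreasing $\delta'$, the function $\Phi(\lambda(w)y)$ is holomorphic and uniformly bounded on $|w|\le0.9$ whenever also $|\xi|,|\eta|,|s|\le\delta'$. We evaluate its Taylor polynomial of degree $N$ at $w_0$. Since $w_0/0.9<\frac15$, Cauchy's estimates give
\begin{equation}
\Phi(y)=\sum_{n=1}^Nc_{N,n}\Phi_n(y)+O(5^{-N}),\qquad c_{N,n}=4^n\sum_{l=n}^N\binom{l+n-1}{2n-1}w_0^{\,l},\label{fast}
\end{equation}
uniformly for these $y$. The weights do not depend on $y$, $\omega$ or $\kappa$. For small $\rho$, (\ref{fast}) and its mirror image hold on the inner halves of both cylinders up to and including their whole traces on the section. In particular they hold at all four homoclinic points.

\section{CONCLUSIONS}\label{s6}

Near the separatrices of a H\'enon-Heiles saddle, the convergence of Moser's series is limited by the escape of real orbits on the outer side. The homoclinic points are regular points of the normalizing transformation. They lie within $O(E-\frac16)$ of the boundary of convergence because the turning point and the escape point of the separatrix are at $u=1$ and $u=-1$.

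The second order terms resolve this coincidence. For the H\'enon-Heiles hamiltonian, convergence up to the first intersection, left open in~\cite{VO}, holds for the odd pair of homoclinic orbits and fails for the even pair. So the absence of homoclinic points from the region of convergence, indicated by the computations of~\cite{ECK}, is not a general property of hamiltonian flows. A single convergent normal form can cover a horseshoe.

Our theorems concern energies close enough to that of the saddle, and we have not estimated the threshold $E_0$. Whether the odd orbits are still reached at energies well above $1/6$ remains open.

\end{document}
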